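\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\begin{document}
\small

\title{\bf A short proof of the uniform cover inequalities for coordinate sections and projections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Brazitikos, Giannopoulos and Liakopoulos proved two restricted uniform cover inequalities,
one for the coordinate projections of a convex body and one for its coordinate sections. We derive both
from Brunn's concavity principle and Jensen's inequality alone, by estimating the entropy of the coordinates
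of a random point of the body. For projections, the computation of one second derivative takes the place
of Berwald's theorem. For sections, the theory of $L_p$-centroid bodies is not needed, and we obtain
a stronger inequality with the best dimension-free constant.
\end{abstract}

\section{Introduction}

Fix an orthonormal basis $\{e_1,\ldots ,e_n\}$ of $\R^n$. The volume of a convex body $K$ in $\R^n$ is controlled
from above by its coordinate hyperplane projections, by a theorem of Loomis and Whitney \cite{LW}, and from below
by its coordinate hyperplane sections, by a theorem of Meyer \cite{Meyer}:
\begin{equation}\label{eq:LWM}
\frac{n!}{n^n}\prod_{i=1}^n|K\cap e_i^{\perp }|\ls |K|^{n-1}\ls\prod_{i=1}^n|P_{e_i^{\perp }}(K)|.
\end{equation}
Hyperplanes may be replaced by other coordinate subspaces. For $\tau\subseteq [n]=\{1,\ldots ,n\}$, let $F_{\tau }$
be the span of $\{e_j:j\in\tau\}$ and let $E_{\tau }$ be its orthogonal complement. A list $(\sigma_1,\ldots ,\sigma_r)$
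of subsets of $\sigma\subseteq [n]$ is an {\it $s$-uniform cover} of $\sigma $ if each element of $\sigma $ occurs in
exactly $s$ members of the list. Bollob\'{a}s and Thomason \cite{BT} showed that $|K|^s\ls\prod_i|P_{F_{\sigma_i}}(K)|$ for every
$s$-uniform cover of $[n]$.

We are concerned with {\it restricted} inequalities, in which only a proper subset of $[n]$ is covered. Throughout,
$r>s\gr 1$, the set $\sigma\subset [n]$ has $d$ elements with $1\ls d<n$, and $(\sigma_1,\ldots ,\sigma_r)$ is an $s$-uniform
cover of $\sigma $. We put $d_i=|\sigma_i|$, so that $d_1+\cdots +d_r=ds$. Extending an inequality for two hyperplanes from
\cite{GHP}, Brazitikos, Giannopoulos and Liakopoulos \cite[Theorems 1.2 and 1.3]{BGL} proved that every convex body $K$ satisfies
\begin{equation}\label{eq:BGL-proj}
\prod_{i=1}^r|P_{E_{\sigma_i}}(K)|\gr \binom{n}{d}^{r-s}\binom{n-\frac{sd}{r}}{n-d}^{-r}|P_{E_{\sigma }}(K)|^s\,|K|^{r-s},
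\end{equation}
and that if $K$ is centered, that is, has its barycenter at the origin, then
\begin{equation}\label{eq:BGL-sec}
\prod_{i=1}^r|K\cap E_{\sigma_i}|\ls \frac{(c_0d)^{ds}}{d_1^{d_1}\cdots d_r^{d_r}}\,|K\cap E_{\sigma }|^s\,|K|^{r-s}
\end{equation}
with an absolute constant $c_0$. The aim of this note is to give short and complete proofs of these two results.
The only geometric fact that we quote is Brunn's concavity principle.

\smallskip

Section 3 deals with projections. We prove \eqref{eq:BGL-proj} in its sharp form, which is due to Alonso-Guti\'{e}rrez, Bernu\'{e}s,
Brazitikos and Carbery \cite{ABBC} and was also obtained by Manui, Ndiaye and Zvavitch \cite{MNZ}.

\begin{theorem}\label{th:proj}
If $(\sigma_1,\ldots ,\sigma_r)$ is an $s$-uniform cover of $\sigma $ and $K$ is a convex body in $\R^n$, then
\begin{equation}\label{eq:proj}
\prod_{i=1}^r\binom{n-d_i}{n-d}|P_{E_{\sigma_i}}(K)|\gr \binom{n}{d}^{r-s}|P_{E_{\sigma }}(K)|^s\,|K|^{r-s}.
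\end{equation}
\end{theorem}

To recover \eqref{eq:BGL-proj}, observe that $x\mapsto\log\binom{n-d+x}{n-d}=\sum_{j=1}^{n-d}\log (1+x/j)$ is concave on $[0,\infty )$
and that the numbers $d-d_i$ have mean $d-sd/r$. Hence $\prod_i\binom{n-d_i}{n-d}\ls\binom{n-sd/r}{n-d}^r$.

The proofs in \cite{BGL} and \cite{MNZ} apply the Bollob\'{a}s-Thomason theorem to each fiber of $K$ over $E_{\sigma }$,
integrate with H\"{o}lder's inequality, and finish with Berwald's theorem \cite{Berwald} on the moments of a concave function.
The usual proof of Berwald's theorem passes to distribution functions and compares with a cone (see the appendix of \cite{AAGJV}).
We work with the same concave functions as \cite{MNZ}, and we also compare their moments; this step is in fact a special
case of the theorem (Remark \ref{rem:necessary}). The point is that only integer moments occur. These are, up to binomial factors,
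the coefficients of a volume polynomial, and the required comparison can be read off from its second derivative at the origin.

\smallskip

Section 4 deals with sections, where the simplification is greater. The proof of \eqref{eq:BGL-sec} in \cite{BGL} converts sections of $K$
into projections of its $L_p$-centroid bodies, by a theorem of Paouris \cite{Paouris}, and then uses inclusions between these
bodies and the Bollob\'{a}s-Thomason theorem. A second proof, with a constant at most $e^{2ds}$, follows from
\cite[Theorem 1.7]{ABBC}, which rests on the reverse Brascamp-Lieb inequality, together with Fradelizi's theorem \cite{Fradelizi}
on sections through the barycenter. See \cite{AGM-sections} for a sharp version of the inequality of \cite{ABBC} for certain covers.
Our argument uses none of these tools, and it allows the subspaces on the left hand side to be translated.

\begin{theorem}\label{th:sec}
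If $(\sigma_1,\ldots ,\sigma_r)$ is an $s$-uniform cover of $\sigma $ and $K$ is a centered convex body in $\R^n$, then
\begin{equation}\label{eq:sec}
\prod_{i=1}^r\max_{z\in\R^n}|K\cap (z+E_{\sigma_i})|\ls e^{ds}\,|K\cap E_{\sigma }|^s\,|K|^{r-s}.
\end{equation}
\end{theorem}

Since $d_1^{d_1}\cdots d_r^{d_r}\ls d^{ds}$, this gives \eqref{eq:BGL-sec} with $c_0=e$. For every cover, $e^{ds}$ is the smallest constant
for which \eqref{eq:sec} holds in all dimensions (Remark \ref{rem:sharp}).

In both proofs the cover enters only through Shearer's entropy inequality \cite{CGFS}, whose connection with projections
is well known (see \cite{BB}). The work closest to our proof of Theorem \ref{th:sec} is that of Hao and Jog \cite{HJ}. They combined
subadditivity of entropy with entropy bounds for log-concave densities to estimate $|K|$ from below by maximal sections, which
corresponds to the unrestricted case $\sigma =[n]$. We apply their idea to the marginal of $K$ on $F_{\sigma }$, and Jensen's inequality at the
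barycenter supplies the factor $|K\cap E_{\sigma }|$.

\section{Notation and background}

A convex body is a compact convex set with non-empty interior. The volume $|\cdot |$ of a section by, or a projection onto, a $k$-dimensional
affine subspace is its $k$-dimensional Lebesgue measure; for $k=0$ a point has volume $1$. Both sides of \eqref{eq:proj} and of
\eqref{eq:sec} are homogeneous of degree $rn-ds$ in $K$, so in the proofs we assume that $|K|=1$.

{\it Brunn's principle} is the following form of the Brunn-Minkowski inequality (see \cite{Schneider}): if $L$ is a bounded convex set in
a Euclidean space and $G$ is a subspace of dimension $k\gr 1$, then $y\mapsto |L\cap (y+G)|^{1/k}$ is concave on $P_{G^{\perp }}(L)$.

Let $X$ be a random point uniformly distributed in $K$. For $\tau\subseteq [n]$, the density of $X_{\tau }=P_{F_{\tau }}(X)$ on $F_{\tau }$ and
its entropy are
\begin{equation}\label{eq:def}
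f_{\tau }(z)=|K\cap (z+E_{\tau })|\qquad\hbox{and}\qquad h(\tau )=-\E\log f_{\tau }(X_{\tau }).
\end{equation}
The entropy is finite, because $f_{\tau }$ is bounded and has bounded support, and $h(\emptyset )=h([n])=0$. Let $w\gr 0$ be an integrable function on
$F_{\tau }$ such that $\log w(X_{\tau })$ has finite mean. Jensen's inequality for the logarithm gives
\begin{equation}\label{eq:jensen}
h(\tau )+\E\log w(X_{\tau })=\E\log\frac{w(X_{\tau })}{f_{\tau }(X_{\tau })}\ls\log\int_{F_{\tau }}w.
\end{equation}
Every upper bound for an entropy in this note comes from a choice of $w$ in \eqref{eq:jensen}. A function on $F_{\tau }$
is also regarded as a function on any larger coordinate subspace, independent of the additional coordinates, and a quotient is
taken to be $0$ where its denominator vanishes.

For disjoint sets $\tau ,\rho\subseteq [n]$ we write $h(\tau\mid\rho )=h(\tau\cup\rho )-h(\rho )$, and we abbreviate $\{j\}$ to $j$. The next lemma is Shearer's
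inequality. We include the standard proof, due to Llewellyn and Radhakrishnan (see \cite{Rad}).

\begin{lemma}\label{lem:shearer}
If $(\tau_1,\ldots ,\tau_r)$ is a $t$-uniform cover of $\sigma $ and $\rho\subseteq [n]\setminus\sigma $, then
$t\,h(\sigma\mid\rho )\ls\sum_{i=1}^rh(\tau_i\mid\rho )$.
\end{lemma}

\begin{proof}
Let $\alpha\subseteq\beta $ and $j\notin\beta $. Integrating first in $x_j$, we see that $w=f_{\beta }f_{\alpha\cup j}/f_{\alpha }$ has
integral at most $1$ on $F_{\beta\cup j}$. So \eqref{eq:jensen} gives $h(j\mid\beta )\ls h(j\mid\alpha )$. For $j\in\sigma $ put
$b_j=h\big(j\mid\rho\cup (\sigma\cap [j-1])\big)$. Then, for every $\tau\subseteq\sigma $, telescoping yields
\begin{equation}\label{eq:chain}
h(\tau\mid\rho )=\sum_{j\in\tau }h\big(j\mid\rho\cup (\tau\cap [j-1])\big)\gr\sum_{j\in\tau }b_j,
\end{equation}
with equality for $\tau =\sigma $. When we add these inequalities for $\tau_1,\ldots ,\tau_r$, each $b_j$ appears $t$ times.
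\end{proof}

\section{The restricted Loomis-Whitney inequality}

We begin with the comparison of integer moments. The statement is a case of Berwald's theorem, and the monotonicity of the ratios
$q_j$ below is a case of a theorem of Borell \cite{Borell}. We prove it directly, in the way that Minkowski's quadratic inequality
is derived from the Brunn-Minkowski inequality.

\begin{lemma}\label{lem:moments}
Let $A$ be a convex body in $\R^m$ and let $\phi :A\to [0,\infty )$ be bounded, concave and not identically zero. Then the sequence
\begin{equation}\label{eq:moments}
\left[\binom{m+k}{m}\frac{1}{|A|}\int_A\phi^k\right]^{1/k},\qquad k=1,2,\ldots ,
\end{equation}
is non-increasing.
\end{lemma}

\begin{proof}
Put $I_j=\int_A\phi^j>0$, with $I_0=|A|$, and $q_j=\frac{m+j}{j}\cdot\frac{I_j}{I_{j-1}}$. The $k$-th term of \eqref{eq:moments} is the geometric mean
of $q_1,\ldots ,q_k$, so it is enough to show that $q_{j+1}\ls q_j$ for $j\gr 1$. Let $N=m+j+1$. The polynomial
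$p(u)=\int_A(\phi +u)^{j+1}$ is the $N$-dimensional volume of the section at height $u$ of the convex set
$$\big\{(u,y,z)\in [0,1]\times A\times\R^{j+1}:\ 0\ls z_1,\ldots ,z_{j+1}\ls\phi (y)+u\big\}.$$
By Brunn's principle $p^{1/N}$ is concave on $[0,1]$, and hence $Np(0)p''(0)\ls (N-1)p'(0)^2$. This reads
$$(m+j+1)(j+1)j\,I_{j+1}I_{j-1}\ls (m+j)(j+1)^2I_j^2,$$
which is exactly $q_{j+1}\ls q_j$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{th:proj}.} Let $\rho =[n]\setminus\sigma $, $m=n-d$ and $A=P_{F_{\rho }}(K)=P_{E_{\sigma }}(K)$. For $\tau\subseteq\sigma $ define
$$v(\tau )=\binom{m+|\tau |}{m}\frac{|P_{F_{\rho\cup\tau }}(K)|}{|A|}.$$
In particular $v(\sigma )=\binom{m+d}{m}/|A|$. The sets $\tau_i=\sigma\setminus\sigma_i$ form a $t$-uniform cover of $\sigma $ with $t=r-s$, and
$F_{\rho\cup\tau_i}=E_{\sigma_i}$. Thus \eqref{eq:proj} states that $v(\sigma )^t\ls\prod_iv(\tau_i)$. We claim that, for every $\tau\subseteq\sigma $,
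\begin{equation}\label{eq:claim}
h(\tau\mid\rho )\ls\log v(\tau )-\frac{|\tau |}{d}\big(\log v(\sigma )+h(\rho )\big).
\end{equation}
Both sides vanish if $\tau =\emptyset $. Otherwise, let $k=|\tau |$, $L=P_{F_{\rho\cup\tau }}(K)$ and $\phi (y)=|L\cap (y+F_{\tau })|^{1/k}$ for $y\in F_{\rho }$.
Since $K$ is bounded, $\phi^k$ lies between a positive multiple of $f_{\rho }$ and a constant, so $\log\phi (X_{\rho })$ has finite mean.
We use \eqref{eq:jensen} on $F_{\rho\cup\tau }$ with $w={\bf 1}_Lf_{\rho }/\phi^k$, which has integral $1$, and then on $F_{\rho }$ with $w=\phi^d$. This gives
$$h(\tau\mid\rho )\ls k\,\E\log\phi (X_{\rho })\ls\frac{k}{d}\left(\log\int_A\phi^d-h(\rho )\right).$$
By Brunn's principle $\phi $ is concave on $A$, and $\int_A\phi^k=|L|$. So Lemma \ref{lem:moments} shows that
$v(\sigma )\int_A\phi^d\ls v(\tau )^{d/k}$, and \eqref{eq:claim} follows.

Now $\sum_i|\tau_i|=td$ and $h(\sigma\mid\rho )=-h(\rho )$. Therefore, by Lemma \ref{lem:shearer} and \eqref{eq:claim},
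$$-t\,h(\rho )\ls\sum_{i=1}^rh(\tau_i\mid\rho )\ls\sum_{i=1}^r\log v(\tau_i)-t\log v(\sigma )-t\,h(\rho ).$$
The entropy cancels and we are left with $v(\sigma )^t\ls\prod_iv(\tau_i)$. $\hfill\Box $

\begin{remark}\label{rem:necessary}
Every proof of \eqref{eq:BGL-proj} also proves Lemma \ref{lem:moments} for continuous $\phi $. Indeed, let $1\ls k<d$, take
$K=\{(y,z):y\in A,\ z\in [0,\phi (y)]^d\}$, and cover the last $d$ coordinates by all their subsets of cardinality $d-k$.
Then \eqref{eq:BGL-proj} says that the $d$-th term of \eqref{eq:moments} is at most the $k$-th.
\end{remark}

\begin{remark}
With $b_j$ as in \eqref{eq:chain}, define $a_j>0$ by $\log a_j=b_j+\frac{1}{d}(\log v(\sigma )+h(\rho ))$. From \eqref{eq:chain} and \eqref{eq:claim} we get
$\prod_{j\in\tau }a_j\ls v(\tau )$ for all $\tau\subseteq\sigma $, with equality for $\tau =\sigma $. This is the restricted box theorem of
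Al\'{\i}as, Gonz\'{a}lez Merino and Mar\'{\i}n Gimeno \cite[Theorem 1.1]{AGM-box}, who deduce the existence of such side lengths $a_j$ from \eqref{eq:proj}
by a minimality argument. Here they are given by a formula.
\end{remark}

\section{The restricted dual Loomis-Whitney inequality}

By \eqref{eq:def}, the sections in Theorem \ref{th:sec} are values of the densities $f_{\tau }$, so we only have to compare these values with
$h(\tau )$. Both bounds in the next lemma are known; for the upper one see Bobkov and Madiman \cite{BM}.

\begin{lemma}\label{lem:entropy}
If $K$ is centered and $\tau $ is a proper subset of $[n]$, then
\begin{equation}\label{eq:entropy}
-\log f_{\tau }(0)\ls h(\tau )\ls |\tau |-\log\max f_{\tau }.
\end{equation}
\end{lemma}

\begin{proof}
By Brunn's principle $f=f_{\tau }$ is log-concave. Jensen's inequality gives $\E\log f(X_{\tau })\ls\log f(\E X_{\tau })=\log f(0)$, which is the lower bound.
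Next, fix $z$ with $f(z)>0$ and let $0<\lambda <1$. The function
$$w(x)=f(\lambda x+(1-\lambda )z)\gr f(x)^{\lambda }f(z)^{1-\lambda }$$
is bounded and has integral $\lambda^{-|\tau |}$. So \eqref{eq:jensen} yields
$(1-\lambda )\big(h(\tau )+\log f(z)\big)\ls -|\tau |\log\lambda $. Divide by $1-\lambda $ and let $\lambda\to 1$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{th:sec}.} We apply in turn the upper bound in \eqref{eq:entropy}, Lemma \ref{lem:shearer} with $\rho =\emptyset $,
and the lower bound in \eqref{eq:entropy}:
$$\sum_{i=1}^r\log\max f_{\sigma_i}\ls ds-\sum_{i=1}^rh(\sigma_i)\ls ds-s\,h(\sigma )\ls ds+s\log f_{\sigma }(0).$$
Since $|K|=1$, this is the logarithm of \eqref{eq:sec}. $\hfill\Box $

\begin{remark}\label{rem:sharp}
Let $N\gr 2$ and let $C$ be a centered cone of volume $1$ in $\R^N$ whose base is orthogonal to the first coordinate axis. The volume of the base
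is $(1+1/N)^{N-1}$ times that of the parallel section through the origin. Take $K=C\times\cdots\times C\subset\R^{Nd}$ and let $\sigma $ consist
of the first coordinates of the $d$ factors. These coordinates of $X$ are independent, so for every $s$-uniform cover of $\sigma $ we have
$$\prod_{i=1}^r\max f_{\sigma_i}=(1+1/N)^{(N-1)ds}f_{\sigma }(0)^s.$$
Letting $N\to\infty $ shows that $e^{ds}$ in \eqref{eq:sec} cannot be replaced by a smaller constant independent of $n$.
\end{remark}

\begin{remark}
For the cover of $\sigma $ by singletons, Theorem \ref{th:sec} gives
\begin{equation}\label{eq:singletons}
\prod_{j\in\sigma }|K\cap e_j^{\perp }|\ls e^d\,|K\cap E_{\sigma }|\,|K|^{d-1}.
\end{equation}
In this case \eqref{eq:BGL-sec} has the constant $(c_0d)^d$, which the authors of \cite{BGL} did not expect to be optimal. The base $e$ in
\eqref{eq:singletons} cannot be lowered: the product of the standard cross-polytope in $F_{\sigma }$ with a centered cube in $E_{\sigma }$, an example
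considered in \cite{AGM-sections}, requires the constant $d^d/d!\gr e^{d-1}/\sqrt{d}$.
\end{remark}

\footnotesize
\medskip

\noindent {\bf Keywords:} Convex bodies, coordinate sections and projections, uniform covers, entropy, Brunn's principle.

\smallskip

\noindent {\bf 2020 MSC:} Primary 52A20; Secondary 52A40, 94A17.

\end{document}
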